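\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{mthm}{Main theorem}
\newtheorem*{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{setting}{Setting}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[The Levi problem for $q$-holomorphic functions]{The Levi problem for $q$-holomorphic functions in the range $q\geq n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-holomorphic functions, $q$-pseudoconvex domains, Levi problem, Bloch mappings}
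\subjclass[2020]{Primary 32F10; Secondary 32E40, 32A18}

\begin{document}

\begin{abstract}
We prove that for $q\geq n/2$ every bounded strictly $q$-pseudoconvex domain in $\CC^n$ is convex with respect to the $q$-holomorphic functions (in the sense of Basener). We also give a negative answer to a question of Ioni\c t\u a and Preda on strictly pseudoconvex slices of such domains.
\end{abstract}

\maketitle

\section{Introduction}

The solution of the Levi problem turns a pointwise condition on the boundary of a domain into an existence theorem for holomorphic functions on the whole domain. When the Levi form is allowed to have $q$ negative eigenvalues, a substitute for the holomorphic functions is given by the \emph{$q$-holomorphic functions} of Basener \cite{Ba}, that is, by the smooth solutions of
\[
\dbar f\wedge(\partial\dbar f)^q=0 .
\]
For these functions the Levi problem takes the following form.

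\begin{quest}
Is every bounded strictly $q$-pseudoconvex domain $\Omega\subset\CC^n$ $q$-holomorphically convex?

This means that for each compact set $K\subset\Omega$ the hull
\[
\widehat K:=\{z\in\Omega: |f(z)|\leq\max\nolimits_K|f| \text{ for all $q$-holomorphic $f$ on }\Omega\}
\]
is compact.
\end{quest}

For $q=0$ the affirmative answer is classical. For $q=n-1$ it follows from Basener's examples of functions with an isolated singularity (see \cite{IP}). For the other values of $q$ the question goes back to 1976, when its local version was settled in \cite[Theorem 3]{Ba}.

\begin{thm}[Basener]
Let $\Omega\subset\CC^n$ be a bounded domain with smooth boundary. If $\Omega$ is $q$-holomorphically convex, then it is $q$-pseudoconvex. If $\Omega$ is strictly $q$-pseudoconvex, then it is locally $q$-holomorphically convex.
\end{thm}

The equation is nonlinear, and a sum of solutions need not be a solution. Hence the usual passage from local to global by means of the $\dbar$-equation is not available. The strongest global result that we know of is due to Ioni\c t\u a and Preda \cite{IP}. It either loses one unit in $q$ or needs an additional hypothesis.

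\begin{thm}[Ioni\c t\u a--Preda]\label{thm-IP}
A bounded strictly $q$-pseudoconvex domain $\Omega\subset\CC^n$ with smooth boundary is $(q+1)$-holomorphically convex. It is $q$-holomorphically convex if it satisfies the following condition.
\begin{itemize}
\item[$(*)$] Every point of $\partial\Omega$ lies on a closed complex submanifold $V\subset\CC^n$ of dimension $n-q$ which is a holomorphic complete intersection, is transversal to $\partial\Omega$, and for which $V\cap\Omega$ is strictly pseudoconvex.
\end{itemize}
\end{thm}

They ask in \cite[Section 4]{IP} whether $(*)$ always holds, since this would answer the question above. It does not, even for $q\geq n/2$ (see Example~\ref{ex}). Nevertheless, in this range the Levi problem has a positive solution with no additional hypothesis.

\begin{mthm}
Let $n/2\leq q\leq n-1$ and let $\Omega\subset\CC^n$ be a bounded strictly $q$-pseudoconvex open set with $\mathcal C^2$-smooth boundary. Then $\Omega$ is $q$-holomorphically convex. More precisely, $\dist(\widehat K,\partial\Omega)=\dist(K,\partial\Omega)$ for every non-empty compact set $K\subset\Omega$.
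\end{mthm}

The new cases are $n/2\leq q\leq n-2$, beginning with $n=4$, $q=2$. The range $1\leq q<n/2$ is not settled here. We use Basener's indices, which are smaller by one than those of \cite{IP}.

Let $m=n-q-1$. We map the unit ball of $\CC^m$ holomorphically into the complement of $\Omega$, and we place the poles of our functions near the image. As in \cite{IP}, the functions are cut off transversally to a manifold of dimension $n-q$. In our case this manifold is a cylinder over the image. It need not be closed, and it may pass through $\Omega$ infinitely often. We therefore have to keep its sheets apart, which is where $q\geq n/2$ is used, and to make the functions decay along the sheets faster than any power of the distance between them.

Several of the techniques have earlier sources. Pushing the boundary of a holomorphic map in Levi positive directions by sums of peak functions is familiar from the construction of proper maps \cite{Lo,DF}. The analogy between Bloch functions and martingales is developed in \cite{Ma}. Lemmas~\ref{lem-P} and~\ref{lem-step} are quantitative general position statements of the type introduced by Donaldson \cite{Do} and, on open manifolds, by Gromov \cite{Gr} (see also \cite{De}). We derive them from the Lov\'asz local lemma.

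Sections~\ref{sec-hol} and~\ref{sec-psc} contain the facts on $q$-holomorphic functions and strictly $q$-pseudoconvex sets that we need. The map of the ball is constructed in Section~\ref{sec-bloch} and put in general position in Section~\ref{sec-gen}. Section~\ref{sec-main} contains the proof of the main theorem, an approximation theorem of Bremermann type, and the example.

\section{On $q$-Holomorphic Functions}\label{sec-hol}

We write $z=(z',z_n)\in\CC^{n-1}\times\CC$, and similarly $F=(F',F_n)$ for maps into $\CC^n$. The word smooth means $\mathcal C^\infty$. The letters $c$ and $C$ denote positive constants which may change from one occurrence to the next.

\begin{defn}
A smooth complex valued function $f$ on an open subset of $\CC^n$ is \emph{$q$-holomorphic} if $\dbar f\wedge(\partial\dbar f)^q=0$.
\end{defn}

The first two of the following properties are well known (see \cite{Ba}).

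\begin{prop}\label{prop-hol}
\begin{enumerate}
\item The pull-back of a $q$-holomorphic function by a holomorphic map is $q$-holomorphic.
\item A smooth function which is holomorphic in $n-q$ of the variables of a holomorphic coordinate system is $q$-holomorphic.
\item Let $U\subset U_1$ be open sets and let $f$ be $q$-holomorphic on $U$. If $f$ and all its derivatives tend to zero at every point of $U_1\cap\partial U$, then the extension of $f$ by zero is $q$-holomorphic on $U_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Holomorphic pull-backs commute with $\partial$ and $\dbar$, which gives (1). In (2), each of the $q+1$ factors of $\dbar f\wedge(\partial\dbar f)^q$ lies in the ideal generated by the same $q$ antiholomorphic differentials.

For (3), let $z_0\in U_1\setminus U$ and let $z\in U$ be close to $z_0$. Apply the mean value theorem between $z$ and the last point of the segment $[z_0,z]$ outside $U$. This gives $f(z)=o(|z-z_0|)$, and the same holds for every derivative of $f$. So the extension is smooth, and all its derivatives vanish on $U_1\setminus U$.
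\end{proof}

\section{On Strictly $q$-Pseudoconvex Sets}\label{sec-psc}

\begin{defn}
An open set $\Omega\subset\CC^n$ with $\mathcal C^2$-smooth boundary is \emph{strictly $q$-pseudoconvex} if, at every boundary point, the Levi form of a defining function has at least $n-q-1$ positive eigenvalues on the complex tangent space.
\end{defn}

\begin{setting}
In Sections~\ref{sec-psc}--\ref{sec-gen} we fix a bounded strictly $q$-pseudoconvex open set $\Omega\subset\CC^n$ and a point $p\notin\overline\Omega$. We assume that $m:=n-q-1\geq1$.
\end{setting}

Each boundary point of $\Omega$ is touched from outside by an $m$-dimensional complex manifold (see \cite[Proposition 6]{Ba} and \cite[Theorem 4.1]{PS}). We need a version of this fact which depends smoothly on the point.

\begin{prop}\label{prop-S}
There are a smooth real function $\rho$ on $\CC^n$, Hermitian operators $A_x$ on $\CC^n$ and complex bilinear maps $B_x:\CC^n\times\CC^n\to\CC^n$, depending smoothly on $x\in\CC^n$, such that the following holds with $S_x(v):=A_xv+B_x(v,v)$.
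\begin{enumerate}
\item $\rho<0$ on $\overline\Omega$ and $\rho(p)\geq2$. Outside a compact set, $\rho$ is constant, $A_x=I$ and $B_x=0$.
\item $0\leq A_x\leq I$, and $A_x$ has the eigenvalue $1$ with multiplicity at least $m$.
\item There are $c,\eps_0>0$ such that for $|v|\leq\eps_0$ we have $|S_x(v)|\geq\frac12|A_xv|$ for all $x$, and
\[
\rho(x+S_x(v))\geq\rho(x)+c|A_xv|^2\quad\text{if } 0\leq\rho(x)\leq2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take a global $\mathcal C^2$ defining function $r$ of $\Omega$ which is constant outside a compact set. For small $b>0$ and a smooth regularization $\tilde r$ which is $\mathcal C^2$-close to $r$, put $\rho=(\tilde r-b)/b$. Then $\rho$ is as in (1), and $\Lambda=\{0\leq\rho\leq2\}$ is compact. Moreover, for some $\lambda>0$ and all $x$ near $\Lambda$, we have $d\rho_x\neq0$, and the Levi form $\mathcal L_x$ of $\rho$ has at least $m$ eigenvalues $\geq2\lambda$ on $\ker\partial\rho_x$.

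For such $x$, let $L_x$ be the Hermitian operator which represents $\mathcal L_x$ on $\ker\partial\rho_x$ and vanishes on the orthogonal complement. Let $e_x$ be the vector in this complement with $\partial\rho_x(e_x)=1$, and let $Q_x(v,w)=\sum\rho_{z_jz_k}(x)v_jw_k$. Choose smooth functions $\chi_1$ on $\mathbb R$ and $\chi_2$ on $\CC^n$ with values in $[0,1]$ as follows: $\chi_1=0$ on $(-\infty,\lambda]$, $\chi_1=1$ on $[2\lambda,\infty)$, $\chi_2=1$ on $\Lambda$, and $\chi_2$ is supported near $\Lambda$. Put
\[
A_x=\chi_2(x)\chi_1(L_x)+(1-\chi_2(x))I,\qquad
B_x(v,w)=-\tfrac12\chi_2(x)Q_x(A_xv,A_xw)e_x .
\]
Then (1) and (2) hold, and $|B_x(v,v)|\leq C|A_xv|^2$. If $x\in\Lambda$, then $w=A_xv$ lies in $\ker\partial\rho_x$ and $\mathcal L_x(w)\geq\lambda|w|^2$. Insert $y=S_x(v)$ in Taylor's formula
\[
\rho(x+y)=\rho(x)+\re\big(2\partial\rho_x(y)+Q_x(y,y)\big)+\mathcal L_x(y)+O(|y|^3).
\]
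The result is $\rho(x)+\mathcal L_x(w)+O(|w|^3)$, and (3) follows.
\end{proof}

The next lemma provides a function which is uniformly convex along the displacements $S_x$, but is bounded in the variable $z_n$.

\begin{lem}\label{lem-phi}
Let $\gamma,C_1>0$. There are $c>0$ and a smooth function $\varphi\geq0$ on $\CC^n$, equal to $|z'|^2$ outside a compact set, such that $\mathcal R(x,w):=\varphi(x+w)-\varphi(x)-d\varphi_x(w)$ satisfies
\[
\mathcal R(x,S_x(\eps v))\geq c\eps^2
\]
for all sufficiently small $\eps>0$ and all $x,v$ with $|v|\leq C_1$, $|A_xv|\geq\gamma$ and $|v'|\geq\gamma$.
\end{lem}

\begin{proof}
Choose $R_0$ such that $S_x(v)=v$ for $|x|\geq R_0$. Let $\theta\geq0$ be smooth, compactly supported and equal to $|z_n|^2$ for $|z|\leq R_0+1$. Put $\varphi=|z'|^2+\kappa\theta$ with $0<\kappa\leq1$, and let $w=S_x(\eps v)$. If $|x|\leq R_0$ and $\eps$ is small, then $\mathcal R(x,w)\geq\kappa|w|^2\geq\kappa\eps^2\gamma^2/4$. If $|x|\geq R_0$, then
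\[
\mathcal R(x,w)\geq|w'|^2-C\kappa|w|^2\geq\eps^2(\gamma^2-C\kappa C_1^2),
\]
where $C$ depends only on $\theta$. It remains to choose $\kappa$ small.
\end{proof}

\section{On Bloch Mappings into the Complement}\label{sec-bloch}

We use the local lemma of Erd\H os and Lov\'asz in the following form. For finitely many events it is \cite[Corollary 5.1.2]{AS}, and the countable case follows by compactness.

\begin{thm}[Local lemma]\label{thm-LLL}
Consider a countable product of compact metric probability spaces and countably many open events, each depending on finitely many coordinates. Suppose that every event has probability at most $\alpha$ and shares coordinates with at most $L$ other events. If $e\alpha(L+1)\leq1$, then some point belongs to none of the events.
\end{thm}

Let $\BB$ be the unit ball of $\CC^m$. On $\overline\BB$ we put
\[
\delta(\zeta)=1-|\zeta|,\qquad d(\zeta,\omega)=|1-\langle\zeta,\omega\rangle|^{1/2}.
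\]
Then $\delta(\zeta)\leq d(\zeta,\omega)^2$ and $|\zeta-\omega|^2\leq2d(\zeta,\omega)^2$. The function $d$ satisfies the triangle inequality, and a $d$-ball of radius $r\leq1$ in $\partial\BB$ has measure comparable to $r^{2m}$ \cite[Section 5.1]{Ru}.

For $a\in\BB$ let $\alpha_a$ be the involutive automorphism of $\BB$ which exchanges $0$ and $a$. The invariant distance $\beta$ is given by $\tanh\beta(a,\zeta)=|\alpha_a(\zeta)|$, and \cite[Section 2.2]{Ru}
\begin{equation}\label{eq-cosh}
\cosh^2\beta(a,\zeta)=\frac{|1-\langle\zeta,a\rangle|^2}{(1-|a|^2)(1-|\zeta|^2)} .
\end{equation}
In particular, $\delta(\zeta)$, $\delta(\omega)$ and $d(\zeta,\omega)^2$ are comparable when $\beta(\zeta,\omega)\leq1$.

Let $0<t\leq1/4$, and let $Z_t\subset\partial\BB$ be a maximal set whose points have mutual $d$-distances at least $\sqrt t$. The sets $Q_a=\{\zeta\in\partial\BB:d(a,\zeta)\leq\sqrt t\}$, $a\in Z_t$, cover $\partial\BB$. Define
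\[
\ell_a(\zeta)=1+\frac{1-\langle\zeta,a\rangle}{t},\qquad h_a=\ell_a^{-5m-1}.
\]
Then $|\ell_a|$ is comparable to $1+d(a,\cdot)^2/t$, and $|\ell_a|\geq1+\delta/t$. For $L\geq1$, at most $CL^{2m}$ points of $Z_t$ lie within $d$-distance $L\sqrt t$ of a given point of $\overline\BB$. Hence, with constants independent of $t$,
\begin{equation}\label{eq-sum}
\sum_a|\ell_a|^{-m-1}\leq C,\qquad \sum_a|\ell_a|^{1/2}|h_a|\leq\frac{Ct}{t+\delta}\qquad\text{on }\overline\BB .
\end{equation}
We also have
\begin{equation}\label{eq-lip}
\sum_a|h_a(\zeta)-h_a(\omega)|\leq C\,d(\zeta,\omega)/\sqrt t .
\end{equation}
Indeed, by \eqref{eq-sum} we may assume that $d(\zeta,\omega)\leq\sqrt t$. Then $|\ell_a(\zeta)|$ and $|\ell_a(\omega)|$ are comparable, and
\[
|\langle\zeta-\omega,a\rangle|\leq|\langle\zeta-\omega,a-\zeta\rangle|+|\langle\zeta-\omega,\zeta\rangle|\leq2d(\zeta,\omega)d(\zeta,a)+3d(\zeta,\omega)^2 .
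\]
Therefore $|h_a(\zeta)-h_a(\omega)|\leq C|h_a(\zeta)|\,d(\zeta,\omega)/\sqrt t$, and we sum over $a$.

\begin{lem}\label{lem-P}
There is $\gamma>0$, depending only on $n$ and $m$, with the following property. For every $t\in(0,1/4]$ and all points $x_a\in\CC^n$, $a\in Z_t$, there are vectors $\xi_a\in\CC^n$ with $|\xi_a|\leq1$ such that $P=\sum_b h_b\xi_b$ satisfies
\[
|A_{x_a}P|\geq2\gamma\quad\text{and}\quad|P'|\geq2\gamma\quad\text{on } Q_a,\qquad a\in Z_t .
\]
\end{lem}

\begin{proof}
Choose the $\xi_b$ independently and uniformly in the closed unit ball. Let $L=\gamma^{-1/(4m)}$, and let $P_a$ be the part of the sum $P$ with $d(a,b)\leq L\sqrt t$. By \eqref{eq-sum},
\[
|P-P_a|\leq CL^{-8m}=C\gamma^2\leq\gamma\quad\text{on }Q_a
\]
if $\gamma$ is small. Let $E_a$ be the event that $|A_{x_a}P_a|<3\gamma$ or $|P_a'|<3\gamma$ somewhere on $Q_a$. It shares coordinates with at most $CL^{2m}=C\gamma^{-1/2}$ other events. By Theorem~\ref{thm-LLL} it suffices to show that $E_a$ has probability at most $C\gamma$.

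After a rotation, $a=(1,0,\ldots,0)$. Write $\zeta=(\zeta_1,\zeta'')$. The set $Q_a$ is parametrized by $(t^{-1}\operatorname{Im}\zeta_1,\,t^{-1/2}\zeta'')$, which ranges in a fixed ball of $\mathbb R^{2m-1}$. If the parameters of $\zeta,\omega\in Q_a$ differ by at most $\gamma$, then $|\zeta_1-\omega_1|\leq C\gamma t$ and $|\zeta''-\omega''|\leq\gamma\sqrt t$. Since $|b''|\leq\sqrt2\,d(a,b)$, we get $|\ell_b(\zeta)-\ell_b(\omega)|\leq C\gamma|\ell_b(\zeta)|$ for all $b$. Hence $|P_a(\zeta)-P_a(\omega)|\leq C\gamma$.

Thus there is a set of at most $C\gamma^{1-2m}$ points of $Q_a$, not depending on the $\xi_b$, such that $E_a$ forces $|A_{x_a}P_a|\leq C\gamma$ or $|P'_a|\leq C\gamma$ at one of them. Each of these inequalities bounds the orthogonal projection of $P_a$ to a fixed $m$-dimensional subspace. As $|h_a|\geq c$ on $Q_a$, each has probability at most $C\gamma^{2m}$ when all $\xi_b$ with $b\neq a$ are fixed. The bound $C\gamma$ follows.
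\end{proof}

We now construct the map which carries the poles, together with the functions which will control decay along it.

\begin{thm}\label{thm-F}
There is a holomorphic map $F:\BB\to\CC^n$ with $F(0)=p$, $\dist(F(\BB),\Omega)>0$ and
\begin{equation}\label{eq-bloch}
|F(\zeta)-F(\omega)|\leq C\quad\text{whenever }\beta(\zeta,\omega)\leq1 .
\end{equation}
Moreover, there are holomorphic functions $G$, $H$ and $u_a$, $a\in\BB$, on $\BB$ which satisfy the following estimates on each of the sets
\[
D_R:=\{\zeta\in\BB:|F'(\zeta)|<R\},
\]
with constants which may depend on $R$ but not on $a$.
\begin{enumerate}
\item $c\delta^C\leq|e^G|\leq C\delta^c$.
\item $|e^H|\leq C_l\delta^l$ for every $l\geq0$.
\item $|u_a|\leq Ce^{-22m\beta(a,\cdot)}$, and $|u_a|\geq c$ at the points where $\beta(a,\cdot)\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem-P}, a bound $C_1$ for $\sum|h_a|$ from \eqref{eq-sum}, and then $\varphi$ from Lemma~\ref{lem-phi}. Note that $\rho$, $A_x$, $B_x$ and $d\varphi_x$ are globally Lipschitz. We shall choose first a small $\eps\in(0,1)$ and then a large $N\geq4$. Until they are fixed, the constants are independent of both. Put
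\[
t_k=N^{-k},\qquad\mu_k=\frac{t_k}{t_k+\delta}.
\]

\step{Step 1. The recursion.} Let $F_0\equiv p$. Suppose that $F_{k-1}$ is defined and holomorphic near $\overline\BB$. Apply Lemma~\ref{lem-P} with $t=t_k$ and $x_a=F_{k-1}(a)$ to obtain $P_k=\sum h_a\xi_a$. Define
\[
\Delta_{k,a}=h_a\cdot\big(\eps A_{x_a}\xi_a+\eps^2B_{x_a}(\xi_a,P_k)\big),\qquad\Delta_k=\sum_a\Delta_{k,a},
\]
\[
F_k=F_{k-1}+\Delta_k,\qquad g_k=2\sum_a\partial\varphi_{x_a}(\Delta_{k,a}).
\]
All of these are holomorphic near $\overline\BB$. By \eqref{eq-sum} and \eqref{eq-lip},
\begin{equation}\label{eq-Delta}
\sum_a|\Delta_{k,a}|\leq C\eps\mu_k,\qquad|\Delta_k(\zeta)-\Delta_k(\omega)|\leq C\,d(\zeta,\omega)/\sqrt{t_k}.
\end{equation}
So $F_k$ converges locally uniformly on $\BB$ to a holomorphic map $F_\infty$. If $\beta(\zeta,\omega)\leq1$, then
\[
|\Delta_k(\zeta)-\Delta_k(\omega)|\leq C\min\big\{t_k/\delta(\zeta),\,(\delta(\zeta)/t_k)^{1/2}\big\}.
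\]
Summing over $k$, we see that $F_\infty$ satisfies \eqref{eq-bloch}.

\step{Step 2. Freezing the coefficients.} Fix $\zeta\in\BB$ and write $x=F_{k-1}(\zeta)$. The second inequality in \eqref{eq-Delta}, summed over the indices less than $k$, gives
\begin{equation}\label{eq-slow}
|x-x_a|\leq CN^{-1/2}|\ell_a(\zeta)|^{1/2},\qquad a\in Z_{t_k}.
\end{equation}
Replace $x_a$ by $x$ in the definitions of $\Delta_k$ and $g_k$. By \eqref{eq-sum} and \eqref{eq-slow} we obtain, at the point $\zeta$,
\begin{equation}\label{eq-freeze}
|\Delta_k-S_x(\eps P_k)|+|\re g_k-d\varphi_x(\Delta_k)|\leq CN^{-1/2}\mu_k .
\end{equation}

Let $j=j(\zeta)\geq0$ be the integer with $t_{j+1}<\delta(\zeta)\leq t_j$. Then
\begin{equation}\label{eq-tail}
\sum_{i\geq j}\mu_i(\zeta)\leq3,\qquad\sum_{i>k}\mu_i(\zeta)\leq2N^{j-k}\quad\text{for }k>j .
\end{equation}
Suppose that $1\leq k<j$. The point $\zeta^*=\zeta/|\zeta|$ lies in some $Q_a$ with $a\in Z_{t_k}$, and $d(\zeta,\zeta^*)\leq N^{-1/2}\sqrt{t_k}$. By \eqref{eq-lip} and \eqref{eq-slow}, both $|P_k(\zeta)-P_k(\zeta^*)|$ and $|x-x_a|$ are at most $CN^{-1/2}$. So, for large $N$,
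\begin{equation}\label{eq-nondeg}
|A_xP_k(\zeta)|\geq\gamma\quad\text{and}\quad|P_k'(\zeta)|\geq\gamma\qquad\text{for }1\leq k<j .
\end{equation}

\step{Step 3. The choice of $\eps$ and $N$.} We have $\rho(F_0)\geq2$, and we show by induction that $\rho(F_k(\zeta))\geq1$ for $1\leq k<j$. If $\rho(x)\geq2$, then $\rho(x+\Delta_k)\geq2-C\eps\geq1$ for small $\eps$. If $1\leq\rho(x)\leq2$, then Proposition~\ref{prop-S}, \eqref{eq-freeze} and \eqref{eq-nondeg} give
\[
\rho(x+\Delta_k)\geq\rho(x)+c\eps^2\gamma^2-CN^{-1/2}\geq1
\]
once $N$ is large in terms of $\eps$.

By \eqref{eq-Delta} and \eqref{eq-tail}, the increments with $k\geq j$ have total length at most $C\eps$. In particular, $|F_\infty(0)-p|\leq C\eps$. Hence
\[
F:=F_\infty-F_\infty(0)+p
\]
satisfies $\rho\circ F\geq1-C\eps\geq0$ for small $\eps$. This proves the assertions about $F$.

Next put $\sigma_k=\varphi(F_k)-\varphi(F_{k-1})-\re g_k$. By \eqref{eq-freeze},
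\[
\sigma_k(\zeta)=\mathcal R\big(x,S_x(\eps P_k(\zeta))\big)+O\big(N^{-1/2}\mu_k(\zeta)\big).
\]
In view of Lemma~\ref{lem-phi} and \eqref{eq-nondeg}, we can fix $\eps$ and then $N$ so that, in addition,
\begin{equation}\label{eq-sigma}
|\sigma_k|\leq C\mu_k\quad\text{for all }k,\qquad\sigma_k(\zeta)\geq c\quad\text{for }1\leq k<j(\zeta).
\end{equation}
From here on the constants may depend on $\eps$, $N$ and $R$.

\step{Step 4. The functions $G$, $H$ and $u_a$.} Since $|F_{k-1}|\leq Ck$, we have $|g_k|\leq Ck\mu_k$. Hence
\[
T_k=\sum_{i>k}g_i,\qquad G=T_0,\qquad H=\sum_{k\geq0}T_k
\]
are holomorphic on $\BB$, and
\[
\re T_k=\varphi(F_\infty)-\varphi(F_k)-\sum_{i>k}\sigma_i .
\]
Let $\zeta\in D_R$ and $j=j(\zeta)$. Then $|F_\infty'(\zeta)|\leq C$. Recall that $0\leq\varphi\leq|z'|^2+C$ and $|d\varphi|\leq2|z'|+C$. From \eqref{eq-Delta}, \eqref{eq-tail} and \eqref{eq-sigma} we get
\begin{equation}\label{eq-T}
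\begin{aligned}
-C(1+j-k)^2\leq\re T_k(\zeta)&\leq C-c(j-k)&&\text{for }k\leq j,\\
|\re T_k(\zeta)|&\leq CN^{j-k}&&\text{for }k>j .
\end{aligned}
\end{equation}
As $F_0$ is constant, we also have $\re G(\zeta)\geq-C(1+j)$. Summation of \eqref{eq-T} over $k$ gives $\re H(\zeta)\leq C-cj^2$. Since $\delta(\zeta)$ is comparable to $N^{-j}$, properties (1) and (2) follow.

Finally, by \eqref{eq-T} there is $\lambda>0$ such that $|e^{\lambda T_{j(a)}}|\leq C(\delta/\delta(a))^{11m}$ on $D_R$ for all $a\in\BB$. The number $\lambda$ depends only on $N$ and on the constant $c$ in \eqref{eq-sigma}. Put
\[
u_a(\zeta)=\Big(\frac{1-|a|^2}{1-\langle\zeta,a\rangle}\Big)^{22m}e^{\lambda T_{j(a)}(\zeta)} .
\]
The upper bound in (3) follows from \eqref{eq-cosh}. If $\beta(a,\zeta)\leq1$, then $|j(\zeta)-j(a)|\leq C$, so \eqref{eq-T} also gives the lower bound.
\end{proof}

\section{General Position Principle for Bloch Mappings}\label{sec-gen}

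In this section we assume that $q\geq n/2$. This is equivalent to $q\geq m+1$, and also to
\[
\nu:=n-1=m+q\geq2m+1 .
\]
We shall perturb $F'$ so that its sheets are separated. The separation from a given sheet must be uniform over all the other sheets, however many there are.

Fix $R>|p|$ and put $D=D_R$. By \eqref{eq-bloch} there is $\widetilde R$ such that $\widetilde D=D_{\widetilde R}$ contains all points within $\beta$-distance $5$ of $D$. We write $\|\cdot\|$ for the supremum norm on $\widetilde D$.

Let $Z\subset D$ be a maximal set whose points have mutual $\beta$-distances at least $1$. A $\beta$-ball of radius $r$ has invariant volume proportional to $\sinh^{2m}r$, so it contains at most $Ce^{2mr}$ points of $Z$. For $a\in Z$ define $U_a=(u_a,u_a\alpha_a):\BB\to\CC^{m+1}$. By Theorem~\ref{thm-F}\,(3),
\begin{equation}\label{eq-U}
\sum_{a\in Z,\ \beta(a,\zeta)\geq r}|U_a(\zeta)|\leq Ce^{-20mr},\qquad\zeta\in\widetilde D,\ r\geq0 .
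\end{equation}
For a bounded holomorphic map $g$ on $\widetilde D$ and distinct points $\zeta,\omega\in D$ we put
\[
[g](\zeta,\omega)=\frac{g(\zeta)-g(\omega)}{\tanh\beta(\zeta,\omega)} .
\]
For $a,b\in Z$, let $\Pi_{ab}$ be the set of such pairs with $\beta(a,\zeta)\leq1$ and $\beta(b,\omega)\leq1$.

\begin{lem}\label{lem-pairs}
The following holds with constants independent of $a$, $b$ and $g$.
\begin{enumerate}
\item $|[g](\zeta,\omega)|$ is at most $C$ times the supremum of $|g|$ on the $\beta$-balls of radius $1$ about $\zeta$ and $\omega$.
\item $|[U_a]|\geq c$ on $\Pi_{ab}$.
\item For $0<\tau<1$ there is a set $\Pi^\tau_{ab}\subset\Pi_{ab}$ of at most $C\tau^{-4m}$ pairs, not depending on $g$, such that $\min_{\Pi^\tau_{ab}}|[g]|\leq C\big(\inf_{\Pi_{ab}}|[g]|+\tau\|g\|\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is trivial for $\beta(\zeta,\omega)\geq1$ and follows from the Schwarz lemma otherwise.

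For (2), let $y=\alpha_a(\zeta)$ and $\tilde y=\alpha_a(\omega)$. The identity
\[
u_a(\zeta)(y-\tilde y)=\big(u_a(\zeta)y-u_a(\omega)\tilde y\big)-\big(u_a(\zeta)-u_a(\omega)\big)\tilde y
\]
gives $|y-\tilde y|\leq C|U_a(\zeta)-U_a(\omega)|$. As $|y|\leq\tanh1$, we also have
\[
\tanh\beta(\zeta,\omega)=\tanh\beta(y,\tilde y)\leq\frac{|y-\tilde y|}{|1-\langle y,\tilde y\rangle|}\leq C|y-\tilde y| .
\]

For (3), we parametrize $\Pi_{ab}$ by a subset of a fixed compact manifold with corners of real dimension $4m$, in such a way that $|[g]|$ is comparable to a function with Lipschitz constant $C\|g\|$. A maximal $\tau$-separated set of parameters then has the required property.

If $\beta(a,b)\geq3$, we use the parameters $(\alpha_a(\zeta),\alpha_b(\omega))$ and the function $|g(\zeta)-g(\omega)|$. If $\beta(a,b)<3$, then $|y|,|\tilde y|\leq\tanh4$. We write $\tilde y=y+sv$ with $s>0$ and $|v|=1$, and we use the parameters $(y,s,v)$ and the function
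\[
\frac{|g(\zeta)-g(\omega)|}{s}=\Big|\int_0^1d(g\circ\alpha_a)_{y+\theta sv}(v)\,d\theta\Big| .
\]
In both cases the Lipschitz bound follows from the Cauchy estimates.
\end{proof}

\begin{lem}\label{lem-step}
There is $\eta_0>0$ with the following property. Let $0<\eta\leq\eta_0$, put $\tau=\eta^{2\nu}$, and define $r$ by $e^{-20mr}=\tau$. Then for every holomorphic map $g:\widetilde D\to\CC^\nu$ with $\|g\|\leq\widetilde R+1$ there is a holomorphic map $\tilde g$ with $\|\tilde g-g\|\leq C\eta$ and
\[
|[\tilde g](\zeta,\omega)|\geq\tau\quad\text{for all distinct }\zeta,\omega\in D\text{ with }\beta(0,\omega)\leq r .
\]
\end{lem}

\begin{proof}
Let $\Xi_b$, $b\in Z$, be $\nu\times(m+1)$ matrices whose entries are independent and uniformly distributed in the closed unit disc. Put $\tilde g=g+\eta\sum_b\Xi_bU_b$. Then $\|\tilde g-g\|\leq C\eta$ by \eqref{eq-U}.

Let $I=\{b\in Z:\beta(0,b)\leq2r\}$. For $a\in Z$ define $g_a$ in the same way as $\tilde g$, but keep only the terms with $b\in I$ or $\beta(a,b)\leq r$. Consider the pairs of distinct points of $D$ with
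\begin{equation}\label{eq-pair}
\beta(a,\zeta)\leq1,\qquad\beta(0,\omega)\leq r .
\end{equation}
For these pairs, Lemma~\ref{lem-pairs}\,(1) and \eqref{eq-U} give $|[\tilde g-g_a]|\leq C\eta\tau\leq\tau$. Let $E_a$ be the event that $|[g_a]|<2\tau$ for some pair \eqref{eq-pair}. It is open and depends on finitely many matrices. It suffices to avoid all the events $E_a$.

The pairs \eqref{eq-pair} are covered by at most $Ce^{2mr}=C\tau^{-1/10}$ sets $\Pi_{ab}$. By Lemma~\ref{lem-pairs}\,(3), the event $E_a$ forces $|[g_a]|\leq C\tau$ at one of at most $C\tau^{-4m-1/10}$ fixed pairs. Fix all the matrices except $\Xi_a$. At each of these pairs, $[g_a]$ is then a constant vector plus $\eta\Xi_a[U_a]$. By Lemma~\ref{lem-pairs}\,(2), the inequality $|[g_a]|\leq C\tau$ at this pair has probability at most
\[
C(\tau/\eta)^{2\nu}=C\tau^{2\nu-1}\leq C\tau^{4m+1}.
\]
Consequently,
\begin{equation}\label{eq-prob}
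\mathbb P\big(E_a\mid\Xi_b,\ b\neq a\big)\leq C\tau^{9/10}.
\end{equation}

All the events depend on the matrices indexed by $I$, so we fix these first. The set $I$ has at most $C\tau^{-1/5}$ elements. By \eqref{eq-prob}, the sum $\sum_{a\in I}\mathbb P(E_a\mid\Xi_b,\ b\in I)$ has expectation at most $C\tau^{7/10}$. Fix values of $\Xi_b$, $b\in I$, for which this sum is at most $C\tau^{7/10}$. For $a\notin I$ the matrix $\Xi_a$ is still random, so \eqref{eq-prob} still applies.

Thus, with respect to the remaining matrices, every $E_a$ has probability at most $C\tau^{7/10}$. Two events $E_a$ and $E_{\tilde a}$ share a remaining matrix only if $\beta(a,\tilde a)\leq2r$. For a given $a$ this leaves at most $C\tau^{-1/5}$ values of $\tilde a$. Hence Theorem~\ref{thm-LLL} applies if $\eta_0$ is small.
\end{proof}

\begin{thm}\label{thm-Phi}
For every $b>0$ there is a holomorphic map $\Phi:D\to\CC^{n-1}$ with $\Phi(0)=p'$, $|\Phi-F'|<b$ and
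\begin{equation}\label{eq-inj}
|\Phi(\zeta)-\Phi(\omega)|\geq c\,\delta(\omega)^C|\zeta-\omega|\quad\text{for all }\zeta,\omega\in D .
\end{equation}
\end{thm}

\begin{proof}
Choose a small $\eta_1>0$ and define $\tau_i=\eta_i^{2\nu}=e^{-20mr_i}$ and $\eta_{i+1}=\tau_i^2$. Starting with $\Phi_0=F'$, obtain $\Phi_i$ from $\Phi_{i-1}$ by Lemma~\ref{lem-step} with $\eta=\eta_i$. If $\eta_1$ is small, then all these maps have norm at most $\widetilde R+1$, and they converge to a map $\Phi$ with $\|\Phi-F'\|<b/2$ and $\|\Phi-\Phi_i\|\leq C\tau_i^2$. By Lemma~\ref{lem-pairs}\,(1),
\[
|[\Phi](\zeta,\omega)|\geq\tau_i/2\quad\text{if }\beta(0,\omega)\leq r_i .
\]
Given $\omega$, take the least such $i$. Either $i=1$, or
\[
\tau_i=\tau_{i-1}^{4\nu}\geq e^{-80m\nu\beta(0,\omega)}\geq(\delta(\omega)/2)^{40m\nu}.
\]
Since $\tanh\beta(\zeta,\omega)\geq c|\zeta-\omega|$, this proves \eqref{eq-inj}. Adding a constant of length less than $b/2$, we achieve $\Phi(0)=p'$.
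\end{proof}

\section{On $q$-Holomorphic Convexity}\label{sec-main}

To thicken $\Phi(D)$ to a tube, we need a holomorphic normal frame of controlled growth. Let $D\subset\BB$ be a pseudoconvex open set and let $\delta_D=\dist(\cdot,\partial D)$. Denote by $\mathcal A$ the ring of holomorphic functions on $D$ which are bounded by $C\delta_D^{-C}$ for some $C$. It is closed under differentiation. The following is \cite[Theorem 1]{Ho} for the weight $-\log\delta_D$.

\begin{thm}[H\"ormander]\label{thm-Ho}
Functions $a_1,\ldots,a_l\in\mathcal A$ generate the unit ideal if and only if $\sum|a_i|\geq c\delta_D^C$ for some $c,C>0$.
\end{thm}

We combine it with the stable range argument of Bass \cite{Bs}.

\begin{lem}\label{lem-frame}
Let $J$ be an $l\times j$ matrix over $\mathcal A$ with $l-j\geq m+1$ and $|Jv|\geq c\delta_D^C|v|$ for all $v\in\CC^j$. Then there is a matrix $W$ such that $(J,W)\in GL_l(\mathcal A)$.
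\end{lem}

\begin{proof}
Let $a=(a',a_l)$ be the first column of $J$, and put $a^y=a'+a_ly$ for $y\in\CC^{l-1}$. We have
\[
\int_{|y|\leq1}|a^y|^{-2m-1}\,dy\leq C|a|^{-2m-1}.
\]
This is clear where $|a_l|\leq|a'|/2$. Elsewhere it follows by an affine change of variables, because $2(l-1)>2m+1$. By Fubini's theorem we can fix $y$ such that $(|a|/|a^y|)^{2m+1}$ is integrable over $D$.

Let $\zeta\in D$. On the ball of radius $\delta_D(\zeta)/2$ about $\zeta$ we have $|a|\geq1/M$ and $|da^y|\leq M$, where $M=C\delta_D(\zeta)^{-C}$. Suppose that $0<r\leq\delta_D(\zeta)/2$ and $|a^y(\zeta)|\leq Mr$. Then the integral of $(|a|/|a^y|)^{2m+1}$ over the ball of radius $r$ about $\zeta$ is at least $cM^{-4m-2}/r$. So $r\geq cM^{-4m-2}$. It follows that $|a^y|\geq c\delta_D^C$ on $D$.

By Theorem~\ref{thm-Ho}, the entries of $a^y$ generate the unit ideal. Hence elementary row operations over $\mathcal A$ transform $a$ into $(a^y,a_l)$, then into $(a^y,1)$, and then into the first unit vector. They transform $J$ into a matrix
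$\left(\begin{smallmatrix}1&*\\0&J_1\end{smallmatrix}\right)$.
If $j=1$, we are done. Otherwise the $(l-1)\times(j-1)$ matrix $J_1$ again satisfies the hypothesis, as one sees by testing on vectors annihilated by the first row. We conclude by induction on $j$.
\end{proof}

The main theorem will follow from the next, more precise statement. For $z\in\Omega$ put
\[
r_\Omega(z)=\inf\{|\lambda|:\lambda\in\CC,\ (z',z_n+\lambda)\notin\Omega\}.
\]

\begin{thm}\label{thm-main}
Let $n/2\leq q\leq n-1$, let $\Omega\subset\CC^n$ be a bounded strictly $q$-pseudoconvex open set, and let $p\notin\overline\Omega$. Then there are a constant $C$ and $q$-holomorphic functions $f_k$, $k\geq1$, on a neighborhood of $\overline\Omega$ such that for all $k$ and all $z\in\Omega$
\[
|f_k(z)|\leq C\,r_\Omega(z)^{-k},\qquad\text{and}\qquad f_k(z)=(p_n-z_n)^{-k}\ \text{ if }z'=p' .
\]
\end{thm}

\begin{proof}
Let $\chi:\CC^q\to[0,1]$ be smooth and supported in the unit ball, with $\chi(0)=1$.

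\step{Case $q=n-1$.} Take $f_k(z)=\chi((z'-p')/b)(p_n-z_n)^{-k}$ with a small $b>0$.

\step{Case $n/2\leq q\leq n-2$.} Let $F$, $G$ and $H$ be as in Theorem~\ref{thm-F}. Choose $0<b<1/3$ with $\dist(F(\BB),\Omega)\geq4b$, and choose $R$ such that $\overline\Omega\cup\{p\}$ lies in the ball $\{|z|<R-3\}$. Let $\Phi$ be the map on $D=D_R$ given by Theorem~\ref{thm-Phi}.

The set $D$ is pseudoconvex and $\delta_D\leq\delta$. By \eqref{eq-bloch} we have $|dF|\leq C/\delta$, and therefore $\delta_D\geq c\delta$ on $D_{R-1}$. The entries of $d\Phi$ lie in $\mathcal A$, and $|d\Phi(v)|\geq c\delta^C|v|$ by \eqref{eq-inj}. Since $q\geq m+1$, Lemma~\ref{lem-frame} gives an $(n-1)\times q$ matrix $W$ with $(d\Phi,W)\in GL_{n-1}(\mathcal A)$.

\smallskip\noindent\emph{The tube.} Put
\[
\Theta(\zeta,t)=\Phi(\zeta)+W(\zeta)t,\qquad
\mathcal T=\{(\zeta,t)\in D_{R-1}\times\CC^q:|t|<c_1\delta(\zeta)^L\}.
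\]
For $\omega\in D_{R-1}$, the inverse of $d\Theta(\omega,0)=(d\Phi,W)(\omega)$ is bounded by $C\delta(\omega)^{-C}$. By the Cauchy estimates, so are the second derivatives of $\Theta$ on a ball of radius $c\delta(\omega)$ about $(\omega,0)$. Hence there are $c_0,C_0>0$ such that $d\Theta(\omega,0)^{-1}d\Theta$ differs from the identity by at most $1/2$ on the ball $\mathcal B_\omega$ of radius $c_0\delta(\omega)^{C_0}$ about $(\omega,0)$. In particular, $\Theta$ is injective on $\mathcal B_\omega$.

Suppose that two points $(\zeta,t)$ and $(\omega,\tilde t)$ of $\mathcal T$ have the same image, and that $\delta(\zeta)\leq\delta(\omega)$. For large $L$, inequality \eqref{eq-inj} gives
\[
c\,\delta(\omega)^C|\zeta-\omega|\leq|W(\zeta)t|+|W(\omega)\tilde t|\leq Cc_1\delta(\omega)^{L-C}.
\]
If $L$ is large and $c_1$ is small, then both points lie in $\mathcal B_\omega$, so they coincide. We may also assume that $(\zeta,t)\in\mathcal B_\zeta$ and $|W(\zeta)t|<b$ for all $(\zeta,t)\in\mathcal T$. Thus $\Theta$ maps $\mathcal T$ biholomorphically onto an open subset of $\CC^{n-1}$. By the chain rule, each derivative of $\Theta^{-1}$ at $\Theta(\zeta,t)$ is bounded by a constant times a power of $1/\delta(\zeta)$.

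\smallskip\noindent\emph{The functions.} By Theorem~\ref{thm-F}\,(1), for large $\lambda$ and small $c_2>0$ the function $s=c_2e^{\lambda G}$ satisfies
\[
c\delta^C\leq|s|\leq\tfrac12c_1\delta^L\quad\text{on }D .
\]
Let $U_1=\{z:\dist(z,\Omega)<b\}$ and $U=\{z\in U_1:z'\in\Theta(\mathcal T)\}$. For $z\in U$ write $z'=\Theta(\zeta,t)$ and define
\begin{equation}\label{eq-f}
f_k(z)=\chi\Big(\frac{t}{s(\zeta)}\Big)\,\frac{e^{H(\zeta)-H(0)}}{(F_n(\zeta)-z_n)^k}.
\end{equation}
On $U_1\setminus U$ put $f_k=0$.

The point $(z',F_n(\zeta))$ lies within $2b$ of $F(\zeta)$, so its distance from $\Omega$ is at least $2b$. Hence $|F_n(\zeta)-z_n|\geq b$ on $U$, and $|F_n(\zeta)-z_n|\geq r_\Omega(z)$ on $U\cap\Omega$. As $e^H$ is bounded on $D$, this gives the required bound for $f_k$. If $z'=p'$, then $(\zeta,t)=(0,0)$ and $f_k(z)=(p_n-z_n)^{-k}$.

On $U$ we have the holomorphic coordinates $(\zeta,t/s(\zeta),z_n)$, in which $f_k$ is holomorphic in the $n-q$ variables $(\zeta,z_n)$. So $f_k$ is $q$-holomorphic on $U$ by Proposition~\ref{prop-hol}\,(2).

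\smallskip\noindent\emph{Smoothness.} The derivatives of $\Theta^{-1}$, $1/s$ and $F_n$ grow at most like powers of $1/\delta(\zeta)$. By Theorem~\ref{thm-F}\,(2) and the Cauchy estimates, $e^H$ and its derivatives are $O(\delta^l)$ on $D_{R-1}$ for every $l$. Therefore $f_k$ and each of its derivatives are $O(\delta(\zeta))$ on $U$.

Let $z^i\in U$ tend to $z^0\in U_1\cap\partial U$, and write $(z^i)'=\Theta(\zeta_i,t_i)$. If $|t_i|>|s(\zeta_i)|$, then $f_k$ vanishes near $z^i$. So we may assume that $|t_i|\leq|s(\zeta_i)|$ for all $i$. We have $|F'(\zeta_i)|\leq|z^i|+2b<R-2$. If a subsequence of $(\zeta_i)$ converged in $\BB$, then $(\zeta_i,t_i)$ would have a limit point in $\mathcal T$, and $z^0$ would belong to $U$. Hence $\delta(\zeta_i)\to0$. Thus $f_k$ and all its derivatives tend to zero at $z^0$, and $f_k$ is $q$-holomorphic on $U_1$ by Proposition~\ref{prop-hol}\,(3).
\end{proof}

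\begin{proof}[Proof of the main theorem]
Let $r=\dist(K,\partial\Omega)$, and let $x\in\Omega$ satisfy $\dist(x,\partial\Omega)<r$. Choose $p\notin\overline\Omega$ with $|p-x|<r$. After a unitary change of coordinates, $p'=x'$. The functions of Theorem~\ref{thm-main} satisfy
\[
|f_k(x)|=|p-x|^{-k}>Cr^{-k}\geq\max\nolimits_K|f_k|
\]
for large $k$. So $x\notin\widehat K$, and the two distances are equal. As $\widehat K$ is bounded and closed in $\Omega$, it is compact.
\end{proof}

Theorem~\ref{thm-main} also yields an analogue of Bremermann's approximation theorem \cite{Br}. Recall from \cite{HM} that a $\mathcal C^2$ function is $q$-plurisubharmonic if its Levi form has at most $q$ negative eigenvalues at every point.

\begin{cor}
Let $n/2<q\leq n-1$, and let $\psi$ be a $q$-plurisubharmonic function of class $\mathcal C^2$ on a pseudoconvex open set $U\subset\CC^n$. On every compact set $K\subset U$, the function $\psi$ is a uniform limit of functions $\max_{1\leq i\leq l}k_i^{-1}\log|g_i|$, where the $k_i$ are positive integers and the $g_i$ are $q$-holomorphic near $K$.
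\end{cor}

\begin{proof}
Let $\tau$ be a smooth strictly plurisubharmonic exhaustion function of $U$ with $\tau<0$ on $K$. After adding a small multiple of $|z|^2$ and regularizing, we may assume that $\psi$ is smooth and that its Levi form has at least $n-q$ positive eigenvalues on $\{\tau\leq0\}$. Then, for $\lambda>0$, the Levi form of
\[
\Psi(z,w)=|w|^2e^{2\psi(z)}+e^{\lambda\tau(z)}
\]
has at least $n-q+1$ positive eigenvalues on $\{\tau\leq0\}\times\CC$. For a regular value $c\in(0,1)$, the set $\Omega=\{\Psi<c\}\subset\CC^{n+1}$ is therefore bounded and strictly $q$-pseudoconvex.

Let $\eps>0$. For large $\lambda$ and $c$ close to $1$, the fiber of $\Omega$ over $z\in K$ is a disc about $0$ whose radius $r(z)$ satisfies $|\log r(z)+\psi(z)|<\eps$. Since $2q\geq n+1$, we can apply Theorem~\ref{thm-main} with $p=(x,e^\eps r(x))$ for any $x\in K$. For large $k$, the function $k^{-1}\log|f_k(\cdot,0)|$ is less than $\psi+2\eps$ on $K$ and greater than $\psi-2\eps$ on a neighborhood of $x$. Finitely many of these neighborhoods cover $K$.
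\end{proof}

The hypothesis $q\geq n/2$ was used only in Lemmas~\ref{lem-step} and~\ref{lem-frame}. For $1\leq q<n/2$, two sheets of $F'$ can intersect stably, so our method does not apply, and the Levi problem remains open.

We close by showing that condition $(*)$ of Theorem~\ref{thm-IP} can fail within the range of the main theorem. This answers the first of the two problems in \cite[Section 4]{IP}. The standard facts on Stein manifolds used below can be found in \cite{Fo}.

\begin{ex}\label{ex}
The quadric $\{z_1^2+\dots+z_5^2=1\}$ retracts onto the real sphere $S=S^4$, and its tangent bundle is stably trivial. By the Oka--Grauert principle it carries a holomorphic vector bundle of rank two with $c_2\neq0$. The total space $Y$ of this bundle is a Stein manifold of dimension $6$ with $c_2(TY|_S)\neq0$. Embed $Y$ in $\CC^n$ with $n\geq14$, and put $q=n-7\geq n/2$.

Give the normal bundle $\pi:E\to Y$ a Hermitian metric. Let $\tau$ be a smooth strictly plurisubharmonic exhaustion function of $Y$ whose Levi form strictly dominates the norm of the curvature of $E$. Off the zero section, $e^{\tau\circ\pi}|w|^2$ is then plurisubharmonic, and the Levi form of $e^{\tau\circ\pi}|w|^{-2}$ is positive on the span of the horizontal and radial directions. So the Levi form of
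\[
\Psi(w)=e^{\tau(\pi(w))}\big(|w|^2+|w|^{-2}\big)
\]
has at least $7=n-q$ positive eigenvalues. Let $c$ be a large regular value of $\Psi$, and let $Y_0$ be the component of $\{2e^\tau<c\}$ which contains $S$. Then $\Omega=\{\Psi<c\}\cap\pi^{-1}(Y_0)$ is a relatively compact, strictly $q$-pseudoconvex domain in $E$ whose fibers are spherical shells. After contracting the fibers, we regard $\Omega$ as a domain in $\CC^n$ by the Docquier--Grauert tubular neighborhood theorem.

Suppose that a manifold $V$ as in $(*)$ passes through a point of an inner boundary sphere. Let $\Sigma$ be the intersection of $V$ with the union of all the inner spheres. The Levi form of $\partial\Omega$ is positive on the $6$-dimensional complex tangent spaces of $\Sigma$ and negative on those of the inner spheres. Hence $d\pi$ maps the former isomorphically onto the tangent spaces of $Y$.

It follows that $\pi:\Sigma\to Y_0$ is a proper submersion whose fibers are finite unions of circles. Such a bundle is trivial over $S^4$, so it has a section $\sigma:S\to\Sigma$. Since $d\pi:\sigma^*TV\to TY|_S$ is onto, $\sigma^*TV$ is the sum of $TY|_S$ and a line bundle. As $H^2(S,\mathbb Z)=0$, we get $c_2(\sigma^*TV)\neq0$. But a holomorphic complete intersection in $\CC^n$ has trivial normal bundle, so $TV$ is stably trivial. This is a contradiction.

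Thus $\Omega$ violates $(*)$, although it is $q$-holomorphically convex by the main theorem.
\end{ex}

\begin{thebibliography}{HM78}

\bibitem[AS16]{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[Ba76]{Ba} R.~F.~Basener, \emph{Nonlinear Cauchy--Riemann equations and $q$-pseudoconvexity}, Duke Math. J. \textbf{43} (1976), 203--213.

\bibitem[Bs64]{Bs} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[Br56]{Br} H.~J.~Bremermann, \emph{On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions}, Math. Ann. \textbf{131} (1956), 76--86.

\bibitem[De04]{De} B.~Deroin, \emph{Laminations dans les espaces projectifs complexes}, arXiv:math/0410376.

\bibitem[Do96]{Do} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

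\bibitem[DF10]{DF} B.~Drinovec Drnov\v sek and F.~Forstneri\v c, \emph{Strongly pseudoconvex domains as subvarieties of complex manifolds}, Amer. J. Math. \textbf{132} (2010), 331--360.

\bibitem[Fo17]{Fo} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Gr99]{Gr} M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps.~I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[H\"o67]{Ho} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem[HM78]{HM} L.~R.~Hunt and J.~J.~Murray, \emph{$q$-plurisubharmonic functions and a generalized Dirichlet problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

\bibitem[IP18]{IP} G.-I.~Ioni\c t\u a and O.~Preda, \emph{$q$-pseudoconvex and $q$-holomorphically convex domains}, arXiv:1809.00728.

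\bibitem[L\o85]{Lo} E.~L\o w, \emph{Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls}, Math. Z. \textbf{190} (1985), 401--410.

\bibitem[Ma90]{Ma} N.~G.~Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem[PS22]{PS} T.~Pawlaschyk and N.~Shcherbina, \emph{Foliations of continuous $q$-pseudoconcave graphs}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:2004.01797.

\bibitem[Ru80]{Ru} W.~Rudin, \emph{Function theory in the unit ball of $\CC^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
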